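\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcounter{fact}[subsection]
\renewcommand{\thefact}{\thesubsection.\arabic{fact}}
\newcommand{\fact}{\par\medskip\refstepcounter{fact}\noindent(\thefact)\ }

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\gta}{{\mathfrak a}}\newcommand{\gtb}{{\mathfrak b}}
\newcommand{\gtc}{{\mathfrak c}}\newcommand{\gtj}{{\mathfrak j}}
\newcommand{\gto}{{\mathfrak o}}\newcommand{\gtp}{{\mathfrak p}}
\newcommand{\gtq}{{\mathfrak q}}\newcommand{\gtr}{{\mathfrak r}}
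\newcommand{\pd}{\operatorname{pd}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\wdim}{\operatorname{w.dim}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}

\begin{document}

\title[On the global dimension of rings of semialgebraic functions]{On the global dimension\\ of rings of semialgebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a semialgebraic set of dimension $d\geq1$ over an archimedean real closed field $R$, for instance $R=\R$. We prove an analogue of Hilbert's syzygy theorem for the ring $\Ss(M)$ of continuous semialgebraic functions on $M$ and for its subring $\Ss^*(M)$ of bounded functions: every module over either ring has a projective resolution of length at most $d+2$. More precisely, if $R$ has cardinality $\aleph_t$, then both rings have global dimension exactly $\min\{d+2,t+3\}$, while their weak dimension is $2$. No compactness assumption on $M$ is needed. Over $\R$ the global dimension is $3$ for curves and $4$ for surfaces. For $d=3$ it is $4$ if the continuum hypothesis holds and $5$ if it fails.
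\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a real closed field and let $M\subset R^n$ be a semialgebraic set of dimension $d$. We write $\Ss(M)$ for the ring of continuous functions $M\to R$ with semialgebraic graph and $\Ss^*(M)$ for the subring of those bounded by a constant. The symbol $\Ss^\diamond(M)$ stands for either ring. The first is a localization of the second, at the functions without zeros. For a semialgebraic subset $Z\subset M$, we let $I(Z)\subset\Ss^\diamond(M)$ be the ideal of functions vanishing on $Z$. We abbreviate projective, global and weak global dimension by $\pd$, $\gldim$ and $\wdim$. The cardinality of $R$ is $\aleph_t$, and $t+3$ means $\infty$ when the ordinal $t$ is infinite.

These rings are the basic examples of Schwartz's real closed rings \cite{s}, and they serve as coordinate rings in semialgebraic topology. A guiding question is how much of the dimension theory of polynomial rings survives for them. Fernando and Gamboa \cite{fg} proved that both have Krull dimension $d$, completing work of Carral--Coste \cite{cc} and Gamboa--Ruiz \cite{gr} on $\Ss(M)$. They took this as evidence that $\Ss^\diamond(M)$ resembles a polynomial ring more than a ring of arbitrary continuous functions.

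Krull dimension concerns only prime ideals. The statement about polynomial rings that controls all ideals and all modules is Hilbert's syzygy theorem, and our purpose is to prove its counterpart for $\Ss^\diamond(M)$. The usual methods do not apply. The rings are not coherent, they have zero divisors, and over $\R$ their ideals may need continuum many generators. The general homological bounds for such rings grow with the number of generators, and they are void if $2^{\aleph_0}>\aleph_\omega$. In that case the ring of continuous functions on $[0,1]$ does have infinite global dimension (Remark \ref{cont}). For semialgebraic functions the geometry imposes a bound of its own, and the exact value can be computed.

\begin{mthm}[Global dimension]\label{global}
Assume that $R$ is archimedean and $d\geq1$. Then
$$
\gldim\Ss(M)=\gldim\Ss^*(M)=\min\{d+2,\,t+3\}.
$$
\end{mthm}

\begin{mthm}[Arbitrary ground fields]\label{weak}
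For every real closed field $R$ and every $d\geq1$ we have $\wdim\Ss^\diamond(M)=2$ and
$$
\min\{d+2,\,t+3\}\leq\gldim\Ss^\diamond(M)\leq t+3.
$$
\end{mthm}

Thus over $\R$ the global dimension is always finite, and it does not depend on the singularities of $M$ or on whether $M$ is locally compact. It equals $3$ for curves and $4$ for surfaces. The equality $\gldim\Ss(\R^3)=4$ is equivalent to the continuum hypothesis. The formula $\gldim\Ss^\diamond(M)=\dim M+2$ holds for all $M$ of positive dimension if and only if $2^{\aleph_0}>\aleph_\omega$. For non-archimedean $R$, Theorem \ref{weak} gives the exact value when $d>t$; we do not determine it when $d\leq t$.

The closest earlier results known to us concern other rings. Osofsky \cite{o1} discovered that homological dimensions can depend on the size of the continuum: the field $\R({\tt x}_1,\ldots,{\tt x}_d)$ has projective dimension $\min\{d,t+1\}$ over the polynomial ring. Our lower bound uses a counting argument of her type. Among non-noetherian rings of geometric origin, Bhatt and Scholze \cite{bs} proved that perfections of finitely generated algebras over a perfect field of positive characteristic have finite global dimension; see also Aberbach--Hochster \cite{ah} and Asgharzadeh \cite{as}. From that setting we borrow the fact that ideals generated by systems of roots are flat. The bound on the weak dimension is the easy part of this paper. It comes from a factorization familiar for $C^*$-algebras, whose relevance to flatness appears in Suslin--Wodzicki \cite{sw}. We know of no earlier proof that $\gldim\Ss^\diamond(M)$ is finite over $\R$.

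The main point is the upper bound $d+2$, which we prove in a form sensitive to supports.

\begin{mthm}[Syzygy theorem]\label{syzygy}
Assume that $R$ is archimedean and let $Z\subset M$ be a nonempty semialgebraic subset. Every $\Ss^\diamond(M)$-module annihilated by $I(Z)$ has projective dimension at most $\dim Z+2$.
\end{mthm}

For example, if $\gtp$ is a prime $z$-ideal of $\Ss(M)$, then every module annihilated by $\gtp$ has projective dimension at most ${\tt d}_M(\gtp)+2$, where ${\tt d}_M$ is the semialgebraic depth of \cite{fg}.

The idea of the proof is to sort the functions of an ideal by the real numbers needed to define them. A transfinite subdivision in the manner of Davies \cite{d} reduces the problem to cubical diagrams of countably generated flat ideals. These cubes have arbitrarily many directions, which is why the general bounds grow with $t$. We show that, modulo a prime ideal, such a cube is governed by the derivatives of a single point of $M$, with power series coordinates, with respect to a transcendence basis of $R$. These derivatives lie in a space of dimension at most $d$, and this confines the homology of the cube to degrees at most $d$.

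Section \ref{s1} introduces the two classes of ideals that we need and gives a flatness criterion. Section \ref{s2} contains the argument just sketched and the proof of Theorem \ref{syzygy}. In Section \ref{s3} we construct ideals of large projective dimension and deduce Theorems \ref{global} and \ref{weak}.

\section{Strict ideals and boundary ideals}\label{s1}

In Sections \ref{s1} and \ref{s2} the field $R$ is archimedean, so $R\subset\R$, and $A:=\Ss^*(M)$. All exponents are rational, and $g^\pm:=\max\{\pm g,0\}$. We use the Tarski--Seidenberg principle freely \cite{bcr}. We also use three classical facts about modules over any commutative ring.
\begin{itemize}
\item[(A)] If a module is the union of a continuous well-ordered chain of submodules, starting at $0$, whose successive quotients have $\pd\leq r$, then it has $\pd\leq r$ (Auslander \cite{au}).
\item[(L)] A countably presented flat module has $\pd\leq1$ (Lazard \cite{l}).
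\item[(O)] If every ideal of $B$ is generated by at most $\aleph_t$ elements, with $t$ finite, then $\gldim B\leq\wdim B+t+1$ (Osofsky \cite{o2}).
\end{itemize}

\subsection{Convex and strict ideals}
An ideal $\gta$ of $A$ is \emph{convex} if $|a|\leq|b|$ and $b\in\gta$ imply $a\in\gta$.

\fact\label{convex}
\emph{Sums of convex ideals are convex. Radical ideals are convex, and sums of radical ideals are radical. The ideal $\sqrt{fA}$ is generated by the functions $|f|^{1/m}$.}

\medskip
If $|a|\leq|b|+|c|$, put $a_1:=\max\{-|b|,\min\{a,|b|\}\}$. Then $|a_1|\leq|b|$ and $|a-a_1|\leq|c|$, which proves the first assertion. Next, for $C\in R$,
\begin{equation}\label{divide}
|a|\leq C|f|^q\ \text{ with }q>1\quad\Longrightarrow\quad a\in fA,
\end{equation}
because $a/f$ extended by $0$ is continuous and bounded. This gives the convexity of radical ideals and the generators of $\sqrt{fA}$. Finally, $a^m=b+c$ implies $|a|\leq|b|^{1/m}+|c|^{1/m}$.

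\fact\label{prime}
\emph{A proper radical ideal that contains $g^+$ or $g^-$ for each $g\in A$ is prime. In particular, a proper radical ideal containing a prime ideal is prime.}

\medskip
Suppose that the ideal contains $ab$. After exchanging $a$ and $b$ if necessary, it contains $(|a|-|b|)^+$. It then contains $a$, because $|a|\leq(|a|-|b|)^++|ab|^{1/2}$. For the last assertion use $g^+g^-=0$.

\medskip
For $\Sigma\subset A$, the \emph{strict ideal} $\gto(\Sigma)$ is the ideal generated by the functions $|f|^q$ with $f\in\Sigma$ and $q>1$. By \eqref{divide},
$$
\gto(f)=\{a\in A:\ |a|\leq C|f|^q\text{ for some }C\in R\text{ and }q>1\}\subset fA.
$$
Hence strict ideals are convex, and $\gto(\Sigma)$ is the directed union of the ideals $\gto(g)$, where $g=|f_1|+\cdots+|f_m|$ with $f_i\in\Sigma$. Moreover $f\sqrt{fA}\subset\gto(f)$, and $\gto(\gtr)=\gtr$ for every radical ideal $\gtr$.

\fact\label{flat}
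\emph{The ideal $\gtc:=\gto(\Sigma)$ is flat, and it is countably presented if $\Sigma$ is countable. For each prime ideal $\gtp$ we have $\gtc\otimes A/\gtp=(\gtc+\gtp)/\gtp$.}

\medskip
Let $g\geq0$ and let $q_m$ decrease strictly to $1$. All positive powers of $g$ have the same annihilator. So $\gto(g)=\bigcup_mg^{q_m}A$ is the direct limit of a sequence of copies of $A$, with transition maps $g^{q_m-q_{m+1}}$. This proves the first two assertions. Now let $a\in\gtc\cap\gtp$, say $|a|\leq Cg^q$ with $g$ as above. Choose $\varepsilon>0$ with $(1-\varepsilon)q>1$. Then $a=|a|^\varepsilon\cdot\operatorname{sign}(a)|a|^{1-\varepsilon}\in\gtp\gtc$. Thus $\gtc\cap\gtp=\gtp\gtc$, which is the last assertion.

\subsection{Boundary ideals}
Fix a nonempty semialgebraic set $Z\subset M$ and put $e:=\dim Z$. Given $f_1,\ldots,f_h\in A$, define
$$
\gtr_0:=I(Z),\qquad\gtr_i:=\sqrt{f_iA}+(\gtr_{i-1}:f_i)\quad(1\leq i\leq h).
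$$
This is an increasing sequence of radical ideals. We call $\gtr_h$ the \emph{boundary ideal of order $h$} defined by $f_1,\ldots,f_h$. Each step passes from a closed subset of the spectrum to the boundary, within it, of the zero set of $f_i$.

\begin{lem}\label{countable}
Every boundary ideal is countably generated.
\end{lem}
\begin{proof}
Let $\beta:M\to R$ be bounded and semialgebraic, but not necessarily continuous. We first show that $A_\beta:=\{a\in A:|a|\leq\beta\}$ has a countable subset $D$ such that every $a\in A_\beta$ satisfies $|a|\leq b$ for some $b\in D$.

Every graph of a function in $A$ is a fibre of one of the countably many semialgebraic families defined over $\Q$. Fix such a family. The parameters $s$ whose fibre is the graph of a function $a_s\in A_\beta$ form a semialgebraic set $P$. The function $(s,x)\mapsto a_s(x)$ is bounded, semialgebraic and continuous in $x$. By \cite[Ch.~6, \S2]{vdd}, $P$ is a finite union of cells over each of which this function is jointly continuous. As $R$ is archimedean, each cell is a countable union of closed and bounded semialgebraic sets $K$. The functions $\max_{s\in K}|a_s|$ belong to $A_\beta$, and we let $D$ consist of all of them.

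By \eqref{divide}, a radical ideal that is a countable union of sets $A_\beta$ is generated by the square roots of the elements of the corresponding sets $D$. This applies to $I(Z)$: for each integer $m\geq1$ take $\beta=0$ on $Z$ and $\beta=m$ elsewhere. It also applies to $(\gtr:f)$ if $\gtr$ is a radical ideal generated by $g_1,g_2,\ldots$ Here we take
$$
\beta=m\cdot\min\{1,(|g_1|+\cdots+|g_m|)/|f|\},
$$
with value $m$ at the zeros of $f$. The lemma follows by induction on the order.
\end{proof}

For a divisible ordered abelian group $\Gamma$, let $\R((\tau^\Gamma))$ be the real closed field of Hahn series. Semialgebraic sets and functions over $R$ extend to this field.

\begin{lem}\label{point}
Let $\gtq$ be a prime ideal containing the boundary ideal defined by $f_1,\ldots,f_h$. There are a field $H=\R((\tau^\Gamma))$ and a point $x\in Z(H)$ such that:
\begin{itemize}
\item[(i)] every $a\in A$ with $a(x)=0$ belongs to $\gtq$;
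\item[(ii)] $|f_i(x)|=\tau^{\gamma_i}$, where $\gamma_1,\ldots,\gamma_h$ are linearly independent over $\Q$.
\end{itemize}
Moreover $h\leq e$. Hence every boundary ideal of order greater than $e$ equals $A$.
\end{lem}
\begin{proof}
We construct primes $\gtp_0\subset\cdots\subset\gtp_h=\gtq$ with $\gtr_i\subset\gtp_i$ and $f_i\notin\gtp_{i-1}$. Suppose that $\gtp_i$ is given. The multiplicative set $\{af_i^m:a\notin\gtp_i,\ m\geq0\}$ does not meet $\gtr_{i-1}$, because this ideal is radical and $(\gtr_{i-1}:f_i)\subset\gtp_i$. Let $\gtp_{i-1}$ be a prime containing $\gtr_{i-1}$ and avoiding that set.

No finite product of elements of $A\setminus\gtp_0$ vanishes on $Z$. By the compactness theorem there are a real closed field $F\supset\R$ and a point $x\in Z(F)$ at which no element of $A\setminus\gtp_0$ vanishes. This gives (i), and also $f_i(x)\neq0$.

If $|a(x)|\leq|b(x)|$ and $b\in\gtp_i$, then $(|a|-|b|)^+\in\gtp_0$, so $a\in\gtp_i$ by convexity. It follows that $|f_i(x)|<|f_{i+1}(x)|^m$ for $i<h$ and $|f_h(x)|<1/m$, for all $m\geq1$. Let $v:F^\times\to\Gamma$ be the valuation whose ring is the convex hull of $\R$. The values $\gamma_i:=v(f_i(x))$ satisfy $\gamma_h>0$ and $\gamma_i\geq m\gamma_{i+1}$ for all $m$, so they are linearly independent.

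The map $v:F^{>0}\to\Gamma$ is a surjection of $\Q$-vector spaces. Choose a linear section $\gamma\mapsto\tau^\gamma$ with $\tau^{\gamma_i}=|f_i(x)|$. Then $F$ is an immediate extension of $\R(\tau^\Gamma)$. Maximal immediate extensions are unique in residue characteristic zero \cite{k}, so $F$ embeds in $\R((\tau^\Gamma))$ over $\R(\tau^\Gamma)$. This proves (ii).

Finally, the $f_i(x)$ are algebraically independent over $R$ by (ii). They are algebraic over $R(x)$, which has transcendence degree at most $e$ over $R$.
\end{proof}

\subsection{A criterion for flatness}
The next two lemmas allow us to compute flat dimensions one prime at a time.

\begin{lem}\label{devissage}
Every nonzero $A$-module has a nonzero element whose annihilator is convex.
\end{lem}
\begin{proof}
Use the boundary ideals for $Z=M$, so that $\gtr_0=0$. By Lemma \ref{point} there is a largest $h$ such that some element $z\neq0$ is killed by a boundary ideal $\gtr$ of order $h$. Suppose that $fz=0$ and $|a|\leq|f|$. By convexity,
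$$
a\sqrt{fA}\subset\gto(f)\subset fA\qquad\text{and}\qquad a\,(\gtr:f)\subset\gtr.
$$
So $az$ is killed by a boundary ideal of order $h+1$, and therefore $az=0$.
\end{proof}

\begin{lem}\label{criterion}
Let $C$ be a bounded chain complex of flat $A$-modules. Suppose that $H_i(C\otimes N)=0$ for all $i>r$ whenever $N$ is annihilated by a prime ideal. Then the same holds for every module $N$.
\end{lem}
\begin{proof}
Otherwise let $i>r$ be the largest index for which the functor $G:=H_i(C\otimes-)$ is nonzero. Then $G$ is left exact and commutes with direct limits. By Lemma \ref{devissage}, every module has a continuous well-ordered filtration with quotients $A/\gta$, with $\gta$ convex. So there is a nonzero class $\eta\in G(A/\gta)$ for some convex $\gta$. By Zorn's lemma we may enlarge $\gta$ so that $\eta$ remains nonzero but vanishes modulo every strictly larger convex ideal.

Let $g\in A$ and put $\gta_\pm:=\gta+\sqrt{g^\pm A}$. These ideals are convex. If $c\in\gta_+\cap\gta_-$, then $|c|\leq a+b_+$ and $|c|\leq a+b_-$ with $0\leq a\in\gta$ and $b_+b_-=0$. Hence $|c|\leq a$, and so $\gta_+\cap\gta_-=\gta$. By left exactness, $\eta$ remains nonzero modulo one of $\gta_\pm$, which must then equal $\gta$.

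By (\ref{prime}), the sum of all radical ideals contained in $\gta$ is therefore prime. It annihilates $A/\gta$, which contradicts the hypothesis.
\end{proof}

\section{Projective dimension of a strict ideal}\label{s2}

We keep the set $Z$ of dimension $e$. Theorem \ref{syzygy} will follow quickly from the next result.

\begin{prop}\label{strict}
Let $\gta$ be an ideal of $A$ containing a boundary ideal $\gtr$ of order $h\leq e$. Then $\pd\gto(\gta)\leq e-h+1$.
\end{prop}

We begin with a lemma of linear algebra. An \emph{$m$-cube} is a family of modules $(G_I)$, indexed by the subsets $I\subset\{1,\ldots,m\}$, with compatible maps $G_I\to G_{I'}$ for $I'\subset I$. Its total complex $\Tot(G_I)$ has $\bigoplus_{|I|=i}G_I$ in degree $i$, with the usual alternating differential. For $m\geq1$ it is the mapping cone of
\begin{equation}\label{cone}
\Tot(G_{I\cup\{m\}})_{I\subset\{1,\ldots,m-1\}}\longrightarrow\Tot(G_I)_{I\subset\{1,\ldots,m-1\}}.
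\end{equation}

\begin{lem}\label{cube}
Let $\Oo$ be a valuation ring with fraction field $H$, and let $V$ be an $H$-vector space of dimension at most $r$. Let $\Lambda_1,\ldots,\Lambda_m$ be $\Oo$-submodules of $V$ and put $\Lambda_I:=\sum_{i\in I}\Lambda_i$. Let $(G_I)$ be an $m$-cube in which $G_I\to G_{I'}$ is bijective whenever $\Lambda_I=\Lambda_{I'}$. Then $\Tot(G_I)$ has no homology in degrees greater than $r$.
\end{lem}
\begin{proof}
We use induction on $m$, for all $r$ at once. The case $m=0$ is trivial. If $m\geq1$ and $V=0$, then \eqref{cone} is an isomorphism and its cone is acyclic.

Otherwise choose a nonzero linear form $\lambda:V\to H$. The $\Oo$-submodules of $H$ are totally ordered, so after renumbering we have $\lambda(\Lambda_i)\subset\lambda(\Lambda_m)$ for all $i$. Put $\Lambda_i':=(\Lambda_i+\Lambda_m)\cap\ker\lambda$. Then $\Lambda_i+\Lambda_m=\Lambda'_i+\Lambda_m$. Hence $\Lambda_I'=\Lambda'_{I'}$ implies $\Lambda_{I\cup\{m\}}=\Lambda_{I'\cup\{m\}}$. The induction hypothesis applies to the source of \eqref{cone} with the modules $\Lambda_i'\subset\ker\lambda$, and to the target with the modules $\Lambda_i$. The source has homology only in degrees $\leq r-1$ and the target only in degrees $\leq r$. The assertion about the cone follows.
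\end{proof}

We now fix $\gta$ and $\gtr$ as in Proposition \ref{strict}, with $\gtr$ defined by $f_1,\ldots,f_h$, and we put $r:=e-h$. A semialgebraic set or function is \emph{defined over} a subfield of $R$ if it has a first-order definition with parameters in that subfield. By Lemma \ref{countable} there is a countable subfield $k\subset R$ over which $M$, $Z$, the $f_i$ and a system of generators of $\gtr$ are defined. Let $T$ be a transcendence basis of $R$ over $k$.

For each $f\in\gta$ choose a finite set $\sigma(f)\subset T$ such that $f$ is defined over $k(\sigma(f))$. We take $\sigma(f)=\varnothing$ whenever possible. For $X\subset T$ put
$$
\gtc_X:=\gto(\{f\in\gta:\ \sigma(f)\subset X\}).
$$
Then $\gtc_T=\gto(\gta)$. Also $\gtr\subset\gtc_\varnothing$, because each chosen generator $g$ of $\gtr$ lies in $\gto(|g|^{1/2})$. By (\ref{flat}), $\gtc_X$ is flat, and it is countably presented if $X$ is countable.

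Consider the semialgebraic sets $\Phi\subset R^{n+1}\times R^l$, for all $l\geq0$, having at least one fibre $\Phi_s$ ($s\in R^l$) that is the graph of a function in $\gta$. For each such $\Phi$ choose one of these functions and call it $f_\Phi$. We say that $X\subset T$ is \emph{saturated} if $\sigma(f_\Phi)\subset X$ for every such $\Phi$ defined over $k(X)$. The set $T$ is saturated, and so are intersections and increasing unions of saturated sets. The smallest saturated set containing $X$ has cardinality at most $|X|+\aleph_0$.

\begin{lem}\label{perturb}
Let $\gtp$ be a prime ideal of $A$. There are a valuation ring $\Oo$ with fraction field $H$, an $H$-vector space $V$ of dimension at most $r$, and vectors $\xi_\theta\in V$ \textup{(}$\theta\in T$\textup{)} with the following property. If $X''\subset X'\subset T$, the set $X''$ is saturated, and
\begin{equation}\label{span}
\xi_\theta\in\sum_{\theta'\in T\setminus X'}\Oo\,\xi_{\theta'}\qquad\text{for all }\theta\in X'\setminus X'',
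\end{equation}
then $\gtc_{X'}+\gtp=\gtc_{X''}+\gtp$.
\end{lem}
\begin{proof}
Every ideal $\gtc_X+\gtp$ contains $\gtq:=\gtr+\gtp$. If $\gtq=A$ we take $V=0$. Otherwise $\gtq$ is prime by (\ref{convex}) and (\ref{prime}). Let $H$ and $x\in Z(H)$ be given by Lemma \ref{point}, and let $\Oo\subset H$ be the ring of elements bounded by an integer. We proceed in three steps.

\medskip
\noindent{\bf Step 1.} \emph{The vectors $\xi_\theta$.} For $\theta\in T$ choose a derivation $\partial_\theta$ of $\R$ that vanishes on $k(T\setminus\{\theta\})$ and satisfies $\partial_\theta\theta=1$. Extend it to $H$ by applying it to each coefficient of a series. The result is a derivation of $H$ that kills every $\tau^\gamma$ and satisfies
\begin{equation}\label{log}
\partial_\theta z\in\Oo z\qquad\text{for all }z\in H.
\end{equation}
Put $\xi_\theta:=\partial_\theta x\in H^n$, and let $V$ be the $H$-span of these vectors.

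Let $k':=k(f_1(x),\ldots,f_h(x))$. By Lemma \ref{point}(ii), $k'$ has transcendence degree $h$ over $k$ and every $\partial_\theta$ vanishes on $k'$. The field $k'(x)$ is algebraic over $k(x)$, so its transcendence degree over $k$ is at most $e$. Hence the $k'$-derivations $k'(x)\to H$ form a space of dimension at most $e-h$. Therefore $\dim V\leq r$.

\medskip
Now assume \eqref{span}, and let $f\in\gta$ satisfy $\sigma(f)\subset X'$. We must show that $\gto(f)\subset\gtc_{X''}+\gtq$. This is clear if $f(x)=0$. Otherwise choose $w=c\tau^\gamma$, with $c\in\Q$, such that
$$
|f(x)|/2<w<|f(x)|.
$$
Put $Y:=\sigma(f)\cap X''$, and let $s=(\theta_1,\ldots,\theta_l)\in R^l$ list the elements of $\sigma(f)\setminus X''$.

\medskip
\noindent{\bf Step 2.} \emph{For each polynomial $u\in k(Y)[{\tt x},{\tt s},{\tt w}]$, the sign of $u(x,s',w)$ is constant for $s'$ in a neighbourhood of $s$ in $R^l$.}

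Write a bar for evaluation at $(x,s,w)$, and let $\omega$ be the linear form $\xi\mapsto\sum_i\overline{\partial u/\partial{\tt x}_i}\,\xi_i$ on $H^n$. If $\theta'\in T\setminus X'$, then $\partial_{\theta'}$ kills $k(Y)$, $s$ and $w$. By the chain rule and \eqref{log},
$$
\omega(\xi_{\theta'})=\partial_{\theta'}\overline u\in\Oo\overline u.
$$
By \eqref{span}, it follows that $\omega(\xi_{\theta_j})\in\Oo\overline u$ for $j=1,\ldots,l$. Using the chain rule and \eqref{log} again,
$$
\overline{\partial u/\partial{\tt s}_j}=\partial_{\theta_j}\overline u-\omega(\xi_{\theta_j})\in\Oo\overline u.
$$
This holds for every $u$, so all iterated derivatives of $u$ with respect to ${\tt s}$ take values in $\Oo\overline u$. Taylor's formula gives a finite expansion
$$
u(x,s',w)=\overline u\cdot\Big(1+\sum_{\alpha\neq0}b_\alpha(s'-s)^\alpha\Big),\qquad b_\alpha\in\Oo.
$$
The $b_\alpha$ are bounded by an integer, so the second factor is positive for $s'\in R^l$ close to $s$.

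\medskip
\noindent{\bf Step 3.} \emph{Replacing $f$.} The graph of $f$ is the fibre $\Phi_s$ of a semialgebraic set $\Phi\subset R^{n+1}\times R^l$ defined over $k(Y)$. The condition
$$
\exists\,{\tt z}\ \big(({\tt x},{\tt z},{\tt s})\in\Phi\ \text{ and }\ |{\tt z}|>{\tt w}\big)
$$
holds at $(x,s,w)$. By quantifier elimination it depends only on the signs of finitely many polynomials over $k(Y)$. By Step 2 it holds at $(x,s',w)$ for all $s'$ in some box $Q\subset R^l$ with rational vertices that contains $s$.

The set $\Psi:=\Phi\cap(R^{n+1}\times Q)$ is defined over $k(X'')$, and its fibre at $s$ is the graph of $f$. Put $f':=f_\Psi$. Since $X''$ is saturated, $\sigma(f')\subset X''$. The graph of $f'$ is $\Phi_{s'}$ for some $s'\in Q$, so $|f'(x)|>w>|f(x)|/2$. For $q>1$ we have
$$
|f|^q\leq2^q|f'|^q+(|f|^q-2^q|f'|^q)^+.
$$
The first summand lies in $\gtc_{X''}$. The second vanishes at $x$, so it lies in $\gtq$. By convexity $|f|^q\in\gtc_{X''}+\gtq$.
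\end{proof}

\begin{proof}[Proof of Proposition \ref{strict}]
Let $X\subset T$ and $X_1,\ldots,X_m\subset X$ be saturated. Put $X_I:=X\cap\bigcap_{i\in I}X_i$. The ideals $\gtc_{X_I}$ and their inclusions form an $m$-cube, whose total complex we denote by $C=C(X;X_1,\ldots,X_m)$. We claim that the hyper-Ext groups satisfy
\begin{equation}\label{claim}
\Ext_A^j(C,N)=0\qquad\text{for all modules $N$ and all }j>r+1.
\end{equation}
The proposition is the case $X=T$, $m=0$. We prove the claim by induction on $|X|$, for all $m$ at once.

\medskip
\noindent{\bf Case 1.} \emph{$X$ is countable.} Let $\gtp$ be a prime ideal and take the vectors of Lemma \ref{perturb}. Put $\Lambda_i:=\sum_{\theta\in X\setminus X_i}\Oo\xi_\theta$, so that $\Lambda_I=\sum_{\theta\in X\setminus X_I}\Oo\xi_\theta$. If $I'\subset I$ and $\Lambda_I=\Lambda_{I'}$, then \eqref{span} holds for $X''=X_I$ and $X'=X_{I'}$. By Lemma \ref{perturb} and (\ref{flat}), the map $\gtc_{X_I}\otimes N\to\gtc_{X_{I'}}\otimes N$ is then bijective for every $A/\gtp$-module $N$. Lemma \ref{cube} gives $H_i(C\otimes N)=0$ for $i>r$ and all such $N$. By Lemma \ref{criterion}, this holds for every $A$-module $N$.

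Let $E$ be the cokernel of $C_{r+1}\to C_r$. Taking $N=A$, we see that $\cdots\to C_{r+1}\to C_r$ is a flat resolution of $E$, and that $C$ is quasi-isomorphic to
$$
0\to E\to C_{r-1}\to\cdots\to C_0\to0.
$$
Moreover $\Tor_1(E,N)=H_{r+1}(C\otimes N)=0$ for all $N$. So all terms of the last complex are flat and countably presented. They have $\pd\leq1$ by (L), and \eqref{claim} follows.

\medskip
\noindent{\bf Case 2.} \emph{$X$ is uncountable.} Enumerate $X$ in order type $|X|$ and saturate the initial segments. This writes $X$ as the union of a continuous increasing chain of saturated sets $X^\alpha$ with $|X^\alpha|<|X|$. The complexes
$$
C^\alpha:=C(X^\alpha;X_1\cap X^\alpha,\ldots,X_m\cap X^\alpha)
$$
form a continuous chain of subcomplexes with union $C$. The quotient $C^{\alpha+1}/C^\alpha$ is quasi-isomorphic to the cone of the inclusion. By \eqref{cone}, this cone is
$$
C(X^{\alpha+1};X_1\cap X^{\alpha+1},\ldots,X_m\cap X^{\alpha+1},X^\alpha).
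$$
By induction, \eqref{claim} holds for $C^0$ and for all the quotients $C^{\alpha+1}/C^\alpha$.

We conclude as in the proof of (A). Let $J$ be an injective resolution of $N$, and let $z$ be a cocycle of degree $j>r+1$ in $\Hom(C,J)$. We construct compatible cochains $b_\alpha$ on $C^\alpha$ with coboundary $z|_{C^\alpha}$. The cochain $b_0$ exists by \eqref{claim} for $C^0$, and at limit ordinals we take unions. Given $b_\alpha$, extend it to a cochain $b$ on $C^{\alpha+1}$, using the injectivity of the terms of $J$. Then $z-\delta b$ is a cocycle on $C^{\alpha+1}/C^\alpha$, so it equals $\delta b'$ for some $b'$ vanishing on $C^\alpha$. Put $b_{\alpha+1}:=b+b'$. The union of the $b_\alpha$ has coboundary $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{syzygy}]
Projective resolutions localize, so it suffices to treat $A=\Ss^*(M)$. We prove by descending induction on $h\leq e+1$ that \emph{every module killed by a boundary ideal of order $h$ has $\pd\leq e-h+2$.} The theorem is the case $h=0$. For $h=e+1$ the module is zero by Lemma \ref{point}.

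Let $\gtr$ be a boundary ideal of order $h\leq e$. By (A) we need only consider a cyclic module $A/\gta$ with $\gtr\subset\gta$. For $f\in\gta$ we have
$$
f\sqrt{fA}\subset\gto(f)\subset\gto(\gta)\qquad\text{and}\qquad f\,(\gtr:f)\subset\gtr=\gto(\gtr)\subset\gto(\gta).
$$
So each element of $\gta/\gto(\gta)$ is killed by some boundary ideal of order $h+1$. Adjoining generators one at a time, we obtain $\pd(\gta/\gto(\gta))\leq e-h+1$ from (A) and the induction hypothesis. By Proposition \ref{strict}, $\gto(\gta)$ satisfies the same bound. Hence so does $\gta$, and $\pd(A/\gta)\leq e-h+2$.
\end{proof}

\section{Global dimension of rings of semialgebraic functions}\label{s3}

From now on $R$ is an arbitrary real closed field. We first give a general way to raise projective dimension.

\begin{lem}\label{raise}
Let $B$ be a commutative ring and let $N_0$ be a $B$-module with a projective resolution of length $p$ by countably generated modules. For $i=1,\ldots,l$ let $\Sigma_i$ be a set of cardinality $\aleph_i$, and let $\rho_{i,a}\in B$ \textup{(}$a\in\Sigma_i$\textup{)} be nonzerodivisors on $N_0$. Suppose that:
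\begin{itemize}
\item[(i)] $\rho_{i,a}B+\rho_{i,b}B=B$ whenever $a\neq b$;
\item[(ii)] for each $(a_1,\ldots,a_l)\in\Sigma_1\times\cdots\times\Sigma_l$ there is a module $W$, killed by all the $\rho_{i,a_i}$, with $\Ext^p(N_0,W)\neq0$.
\end{itemize}
Inside the localization of $N_0$ at all the $\rho_{i,a}$, define $N_i:=\sum_{a\in\Sigma_i}\rho_{i,a}^{-1}N_{i-1}$. Then $\pd N_l=p+l$.
\end{lem}
\begin{proof}
The module $N_i/N_{i-1}$ is the sum of the submodules
$$
Q_a:=\rho_{i,a}^{-1}N_{i-1}/N_{i-1}\cong N_{i-1}/\rho_{i,a}N_{i-1},
$$
and the sum is direct by (i). Mapping cones and the horseshoe lemma show inductively that $N_i$ has a projective resolution of length $p+i$ whose terms have at most $\aleph_i$ generators.

We prove by induction on $i$ that, for each $(a_{i+1},\ldots,a_l)$, there is a module $W$ killed by the $\rho_{j,a_j}$ with $j>i$ such that $\Ext^{p+i}(N_i,W)\neq0$. For $i=0$ this is (ii), and for $i=l$ it finishes the proof.

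Let $i\geq1$. For each $a\in\Sigma_i$, the induction hypothesis gives a module $W_a$, killed by $\rho_{i,a}$ and by the $\rho_{j,a_j}$ with $j>i$, such that $\Ext^{p+i-1}(N_{i-1},W_a)\neq0$. As $\rho_{i,a}$ acts as zero on this group, the connecting map embeds it in $\Ext^{p+i}(Q_a,W_a)$. Choose a nonzero class $\eta_a$ in the latter. Put $W:=\bigoplus_aW_a$ and consider the exact sequence
$$
\Ext^{p+i-1}(N_{i-1},W)\longrightarrow\prod_{a\in\Sigma_i}\Ext^{p+i}(Q_a,W)\longrightarrow\Ext^{p+i}(N_i,W).
$$
A class in the first group is represented by a map from a module with at most $\aleph_{i-1}$ generators. It therefore involves at most $\aleph_{i-1}$ of the summands $W_a$. For any other index $a$, its image has zero component in $\Ext^{p+i}(Q_a,W_a)$. So $(\eta_a)_a$ does not come from the first group, and the third group is nonzero.
\end{proof}

\begin{example}\label{large}
Let $d\geq1$, $B:=\Ss^\diamond(M)$ and $l:=\min\{d-1,t\}$. We claim that \emph{$B$ has a principal ideal that is not flat, and an ideal of projective dimension $l+2$.}

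Choose an open semialgebraic subset of $M$ semialgebraically homeomorphic to $R^d$, and identify it with $R^d$. On it define
$$
y:=\max\{1-\|x\|^2,-1\},\qquad\varphi_i:=(1+y)x_i\quad(1\leq i\leq l).
$$
The ball $\|x\|^2\leq2$ is closed in $M$. So these functions extend, by $-1$ and $0$ respectively, to elements of $\Ss^*(M)$. Let $N_0:=y^+B\cong B/\gtj$, where $\gtj$ is the ideal of functions vanishing on $\{y\geq0\}$.

Put $g_m:=(y^-)^{2^{-m}}$ for $m\geq0$. By \L ojasiewicz's inequality \cite[\S2.6]{bcr} on the ball $\|x\|^2\leq2$, we have $\gtj=\bigcup_mg_mB$. Now $g_m=g_{m+1}^2$, and all the $g_m$ have the same annihilator. So $\gtj$ is the direct limit of copies of $B$ with transition maps $g_1,g_2,\ldots$ The standard presentation of this limit gives a free resolution of $N_0$ of length $2$ with terms of countable rank. It identifies $\Ext^2(N_0,W)$ with the cokernel of
\begin{equation}\label{tele}
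\prod_mW\longrightarrow\prod_mW,\qquad(z_m)_m\longmapsto(z_m-g_{m+1}z_{m+1})_m.
\end{equation}

As $l\leq t$, we can choose sets $\Sigma_i\subset(0,1/d)\subset R$ of cardinality $\aleph_i$ for $1\leq i\leq l$. Define
$$
\rho_{i,a}:=(|\varphi_i-a|+|y|)^{1/d}\qquad(a\in\Sigma_i).
$$
These functions are positive on $\{y>0\}$, so they are nonzerodivisors on $N_0$. Since $\rho_{i,a}^d+\rho_{i,b}^d\geq|a-b|$, condition (i) of Lemma \ref{raise} holds.

To check (ii), fix $(a_1,\ldots,a_l)$ and let $\gtb$ be the ideal generated by the $\rho_{i,a_i}$. Let $W$ be the free $B/\gtb$-module with basis $\varepsilon_0,\varepsilon_1,\ldots$ Suppose that $(\varepsilon_m)_m$ is the image of $(z_m)_m$ under \eqref{tele}. Fix $m$ with $2^{-m}<1/d$, and choose $j>m$ such that $\varepsilon_j$ does not occur in $z_m$. We have
$$
z_m=\varepsilon_m+g_{m+1}\varepsilon_{m+1}+\cdots+g_{m+1}\cdots g_j\,(\varepsilon_j+g_{j+1}z_{j+1}).
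$$
The coefficient of $\varepsilon_j$ gives some $b\in B$ with
\begin{equation}\label{order}
(y^-)^{2^{-m}-2^{-j}}(1+g_{j+1}b)\in\gtb.
\end{equation}
Since $l<d$, the unit sphere has a point whose first $l$ coordinates are $a_1,\ldots,a_l$. Approach this point radially from outside. Along the way $\varphi_i-a_i=O(|y|)$, so every element of $\gtb$ is $O(|y|^{1/d})$. This contradicts \eqref{order}. Thus $\Ext^2(N_0,W)\neq0$, and (ii) holds with $p=2$.

In particular $N_0$ is not flat, by (L). Lemma \ref{raise} gives $\pd N_l=l+2$. Finally, the localization of $N_0$ embeds in the module of all functions on $\{y>0\}$. There $N_l$ is generated by the quotients $y/(\rho_{1,a_1}\cdots\rho_{l,a_l})$. They are bounded by $y^{1-l/d}$, so extension by zero identifies $N_l$ with an ideal of $B$.
\end{example}

\begin{remark}\label{cont}
In Example \ref{large} the number $l$ is limited by the dimension of the sphere. Arbitrary continuous functions obey no such limit. Let $B$ be the ring of continuous real functions on $[0,1]$, let $2^{\aleph_0}=\aleph_t$, and let $l\leq t$ be finite. Let $y$ be the distance to the Cantor set, and choose $\varphi_1,\ldots,\varphi_l\in B$ that together map the Cantor set onto $[0,1]^l$. Apply Lemma \ref{raise} with $N_0=yB\cong B$, $p=0$, $\Sigma_i\subset[0,1]$ and $\rho_{i,a}=(|\varphi_i-a|+y)^{1/(l+1)}$. For $W$ take the residue field at a common zero of the $\rho_{i,a_i}$. We obtain an ideal of projective dimension $l$. So $\gldim B=\infty$ if $2^{\aleph_0}>\aleph_\omega$.
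\end{remark}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{weak}]
For a real matrix $P$ put
$$
P':=\lim_{\epsilon\to0^+}P(P^{\sf T}P+\epsilon)^{-1/4},\qquad P'':=(P^{\sf T}P)^{1/4}.
$$
The singular value decomposition shows that the limit is locally uniform in $P$, and that
$$
P=P'P'',\qquad\operatorname{im}P'=\operatorname{im}P,\qquad\ker P''=\ker P.
$$
So $P\mapsto P'$ and $P\mapsto P''$ are continuous semialgebraic maps defined over $\Q$, and they are bounded on bounded sets. By transfer, such maps exist over $R$ with the same properties.

Let $B:=\Ss^\diamond(M)$ and let $K$ be the kernel of a homomorphism $B^m\to B$. A linear relation among finitely many elements of $K$ has the form $Pc=0$, where the matrix $P$ has these elements as columns and $c$ is a vector over $B$. Applying the above maps pointwise gives matrices $P',P''$ over $B$. The columns of $P'$ lie in $K$, and we have $P=P'P''$ and $P''c=0$. By the equational criterion, $K$ is flat. Hence every finitely generated ideal has flat dimension at most $1$, and $\wdim B\leq2$. Equality holds because Example \ref{large} provides an ideal that is not flat.

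The ring $B$ has cardinality $\aleph_t$, so (O) gives $\gldim B\leq t+3$. With the ideal $N_l$ of Example \ref{large},
$$
\gldim B\geq\pd(B/N_l)=l+3=\min\{d+2,t+3\}.
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Theorem \ref{syzygy} with $Z=M$ gives $\gldim\Ss^\diamond(M)\leq d+2$. Together with the two inequalities of Theorem \ref{weak}, this yields $\gldim\Ss^\diamond(M)=\min\{d+2,t+3\}$.
\end{proof}

\end{document}
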